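# Inversions, translocations and indels in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willing, Stoye and Braga compute the inversion-indel distance of two chromosomes in quadratic time. They leave open the multichromosomal problem, in which translocations, fusions and fissions are also allowed. We compute both distances exactly in linear time. Insertions and deletions may have different costs, provided that one of them costs at most as much as an inversion. Both algorithms rest on a formula that expresses the distance as a minimum over partitions of the cycles of the relational diagram.

## 1. Introduction

### The problems

A chromosome is a linear or circular sequence of oriented markers, which may be read in either direction. No marker occurs twice in a genome. For genomes α and β, let A be the set of markers that occur only in α, and B the set of those that occur only in β. These markers are *exclusive*. The remaining n markers are *common*.

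A *scenario* transforms α into β by the following operations.

* An *inversion* of a segment costs 1.
* A *deletion* of a contiguous block costs a ≥ 0. Common markers may not be deleted.
* An *insertion* of a contiguous block costs b ≥ 0. It may not create duplicates.

In the *multichromosomal* problem a genome is a set of linear chromosomes, and there is one more operation.

* A *translocation* (X₁X₂, Y₁Y₂) → (X₁Y₂, Y₁X₂) costs 1. Pieces may be empty, and empty chromosomes are freely available, so this includes fusions and fissions.

The distance d(α,β) is the least cost of a scenario. Throughout we assume

$$\mu:=\min(a,b)\le 1 .$$

The standard model is a = b = 1. The input has length ℓ, and markers are integers of size O(ℓ).

### Previous results

Without indels, Hannenhalli and Pevzner solved both the unichromosomal and the multichromosomal problem [10, 11]. Both distances can be computed in linear time [1, 4, 16].

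El-Mabrouk [8] introduced the inversion-indel distance and solved the case with only insertions or only deletions. Willing, Zaccaria, Braga and Stoye [18] solved the case without bad components. The best result we know for the general case is that of Willing, Stoye and Braga [17]: an **O(ℓ²) algorithm for one chromosome and unit costs**, based on an enumeration of 56 leaf compositions of trees. They propose the multichromosomal problem as future work, and we know of no exact polynomial algorithm for it.

Other models have been solved with indels. The double-cut-and-join model, which permits circular intermediate chromosomes, takes linear time [5, 6], also with weighted indels [7]. A quadratic algorithm is reported for reciprocal translocations without inversions [12].

### New results

**Theorem 1.** The inversion-indel distance of two circular chromosomes, or of two linear chromosomes, can be computed in O(ℓ) time. The costs a and b may be part of the input, with additions and comparisons of costs counted as single operations.

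**Theorem 2.** Fix rational costs a and b, for example a = b = 1. The multichromosomal distance under inversions, translocations, fusions, fissions, insertions and deletions can be computed in O(ℓ) time.

Both follow from an exact distance formula, Theorem 4. The algorithm of Theorem 1 is an explicit dynamic program. The algorithm of Theorem 2 uses quantifier elimination, and its hidden constant is very large. The time bounds concern the distance, not the construction of a scenario.

### Sources of ideas

Component trees and their covers come from [3, 4, 9], and their use with indels from [17, 18]. Runs of exclusive markers come from [5]. Collecting deletions at the end is from [8]. Inserting first, at a place that creates no bad component, is from [6, 18]. Capping is from [10, 16].

Our proofs do not rely on any earlier theorem about indels. From rearrangement theory we use only the classical facts stated in Sections 2 and 5.

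## 2. The distance formula

Until the end of Section 5, α and β are circular and n ≥ 1. (If n = 0, one deletes α and inserts β.) Fix a reading direction for each chromosome. A common marker is *positive* if it has the same orientation in both readings, and *negative* otherwise.

### Gaps and cycles

Regard each common marker as an edge between its two *extremities*. An *α-gap* is the stretch of α between two consecutive common markers. We regard it as an edge between two extremities, *labelled* by the exclusive markers it contains. Define β-gaps likewise.

The markers form a Hamiltonian cycle together with the α-gaps, and another together with the β-gaps. The α-gaps and β-gaps together form disjoint alternating cycles. From now on, *cycle* means one of these alternating cycles. A cycle is *trivial* if it has only one α-gap.

An inversion that cuts two different α-gaps has the following effect [11].

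* If the gaps lie in different cycles, it joins them.
* If one cycle traverses both gaps in opposite directions along α, it splits that cycle in two.
* Otherwise the cycle keeps its vertex set.

An inversion inside a single gap changes no cycle.

Read the exclusive markers around a cycle C, recording only their *kind*, A or B. Let 2k(C) be the number of changes of kind. Call C *mixed* if k(C) ≥ 1, and put

$$x(C)=\max(k(C)-1,\,0).$$

For a set P of cycles, let x(P) be the sum of x(C) over C ∈ P, let n_P be the number of its α-gaps, and put

$$w(P)=a\,[P\text{ has an A-marker}]+b\,[P\text{ has a B-marker}].$$

### Components

Two cycles *cross* if two α-gaps of one alternate around α with two α-gaps of the other. The *components* are the connected classes of this relation. Distinct components do not cross. Hence each maximal arc of α-gaps outside a component K consists of whole cycles. These arcs are the *branches* of K.

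A component is *good* if one of its cycles traverses two α-gaps in opposite directions. It is *bad* if it is neither good nor a single trivial cycle. The *markers of K* are the common markers with an extremity in K.

A union of cycles is *closed* if exactly two markers leave it. Equivalently, its α-gaps form a nonempty proper arc of α. The same equivalence holds for β.

**Lemma 3.**

1. Two cycles lie in the same component if and only if no closed set separates them. The branches of K are the maximal closed sets disjoint from K.
2. A component is good if and only if it has markers of both signs.

In particular, components, branches and goodness are symmetric in α and β.

*Proof.* (1) A closed set is an arc of α, so it cannot separate crossing cycles. A cycle outside K lies in a branch of K, and branches are closed. Any arc avoiding K lies in a branch.

(2) A cycle changes direction along α exactly at the β-gaps that join markers of opposite signs. The two markers leaving a closed set have the same sign, because each chromosome enters the set through one and leaves through the other. Along β, consecutive markers of K are linked either by a β-gap of K or by a branch. So both signs occur exactly when some β-gap of K joins opposite signs. ∎

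We use the Hannenhalli–Pevzner theorem [11] in the form proved in [2, 13].

**Theorem HP.** Suppose that there are no exclusive markers, no bad components, and c cycles. Then α can be transformed into β by n − c inversions. Each of them cuts the α-gaps at the two endpoints of a β-gap and makes those endpoints adjacent, thereby splitting off a trivial cycle.

### The formula

Let Π be a partition of the cycles into *groups*. It *covers* a component K if some group of at least two cycles is not contained in a single branch of K. For a bad component K, put

$$\kappa(K)=\begin{cases}1-\mu&\text{if }x(K)>0,\\ 1&\text{otherwise.}\end{cases}$$

Define

$$F(\Pi)=n+\mu\sum_C x(C)+\sum_{P\in\Pi}\bigl(|P|-2+w(P)\bigr)+\sum_{K\text{ bad, not covered}}\kappa(K).$$

We call the last sum the *penalty*.

**Theorem 4.** $d(\alpha,\beta)=\min_\Pi F(\Pi)$.

The next two sections prove the two inequalities.

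## 3. The lower bound

Take any scenario. If a marker is inserted and later deleted, erase that occurrence from the intermediate genomes and drop any operation that becomes void. This does not increase the cost. So assume that each A-marker is deleted once, each B-marker is inserted once, and nothing else is inserted or deleted. In this section gaps always refer to the original n common markers.

**The surface of a scenario.** Represent the n gaps by disjoint intervals, with the exclusive markers as interior points. Let the intervals sweep out strips as time passes. At each inversion, attach a band at the two cut points so that the intervals are reconnected as the inversion prescribes.

The result is a compact surface, possibly disconnected or non-orientable. Its boundary consists of the α-gaps, the β-gaps and the tracks of the extremities. Thus its boundary circles are exactly the cycles.

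Each exclusive marker traces an arc that has one end on the boundary. Join the arcs of the markers of one indel at a single point, at the time of that indel. An indel acts on a contiguous block, so this gives pairwise disjoint embedded stars, one for each indel.

Let Π group the cycles according to the connected pieces of the surface. Each operation belongs to one group.

**Lemma 5.** The operations of a group P cost at least

$$n_P+|P|-2+w(P)+\mu\,x(P). \tag{1}$$

If a bad component K is not covered by Π, then some group {C} with C ∈ K exceeds this bound by at least κ(K).

*Proof.* Let P have r inversions and s indels, and let q ∈ {0,1,2} be the number of kinds of exclusive markers in P. The surface of P has Euler characteristic n_P − r. Cap each boundary circle with a disc. The resulting closed connected surface has Euler characteristic 2 − ε for an integer ε ≥ 0, so

$$r=n_P+|P|-2+\varepsilon. \tag{2}$$

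We claim that

$$s-q+\varepsilon\ge x(P). \tag{3}$$

This is clear if P has no mixed cycle. Otherwise q = 2. Put a vertex in the disc of each of the M mixed cycles. From every maximal run of one kind on that cycle choose one marker, and join the vertex through that marker to the centre of its star.

This gives an embedded bipartite graph with E = 2Σ_{C∈P} k(C) edges and at most M + s vertices. Consecutive edges at a disc vertex lead to stars of different kinds, hence to different vertices. So every facial walk has length at least 4, and there are at most E/2 faces. Euler's inequality, which also holds for non-cellular embeddings, gives

$$2-\varepsilon\le (M+s)-E+E/2=s-x(P).$$

This proves (3).

The indels of P cost at least w(P) + μ(s − q). By (2) and (3), the cost of P exceeds n_P + |P| − 2 + w(P) by at least

$$\varepsilon+\mu(s-q)\ \ge\ \max\{\varepsilon,\ \mu x(P)+(1-\mu)\varepsilon\}. \tag{4}$$

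This proves (1).

Now let K be bad and not covered. Every cycle of K is then a group by itself, and every other group lies in one branch of K. By (4), it suffices to show that ε ≥ 1 for some cycle of K.

Suppose not. By (2), each C ∈ K is turned into n_C trivial cycles by n_C − 1 inversions. Every one of these inversions must therefore split a cycle.

Consider the first inversion that cuts a gap of K. It exists because K is not trivial. At all times, no gap leaves the set of extremities of a branch, and exactly two markers do. So the chromosome always enters the branch through one of these markers and leaves through the other. Until that first inversion, the gaps of K therefore keep their endpoints, their cyclic order and their relative directions. As K is bad, the inversion does not split a cycle. This is a contradiction. ∎

Summing over the groups gives d(α,β) ≥ min F.

## 4. The upper bound

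Fix Π. We construct a scenario of cost at most F(Π).

Reversing time exchanges α with β and a with b, so by Lemma 3 we may assume a = μ. Contract each nonempty label of a β-gap to a single marker. This does not change F, and a scenario for the contracted instance gives one of the same cost for the original.

In this section a marker becomes common once it has been inserted.

### 4.1 Safe steps

Each step will replace a set Q of one or two cycles by *new* cycles. Call a component K *remote* if Q lies in a single branch of K. The step then changes α only inside that branch. So K remains a component, its branches keep their other cycles, and its status as good, bad or trivial is unchanged. If K is bad, κ(K) is unchanged too.

A step is *safe* if every bad component after the step is a remote component.

**Lemma 6.** The following inversions are safe:

1. an inversion that joins two cycles;
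2. an inversion that cuts two different α-gaps of one cycle of a bad component K. This makes K good.

*Proof.* (1) The closed sets after the step are the old closed sets that do not split Q. If such a set contains Q and misses a component K, it lies in a branch of K, and K is remote. By Lemma 3, all non-remote components therefore merge into the component of the new cycle. That component is good, because the inverse inversion splits the new cycle.

(2) The vertex sets of the cycles do not change, so neither do the components. The inversion changes the signs on one of the two arcs between the cuts. Both arcs contain markers of K, so K now has both signs. ∎

### 4.2 Insertions

Let C have t ≥ 1 labelled β-gaps. Traverse C, and let z₁, …, z_t be their labels in order, oriented as traversed. The starting gap and the direction may be chosen freely. We call Z = z₁⋯z_t a *block of C*.

Removing these gaps from C leaves paths I₁, …, I_t, where I_i runs from z_i to z_{i+1}, with indices modulo t. We insert Z in one of two ways. In both, for i < t, the new α-gap between z_i and z_{i+1} closes I_i into a cycle.

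* **Own insertion.** Let u be the last vertex of I_t. Insert Z in the α-gap at u, directly beside u, so that reading away from u one sees z₁⋯z_t. Then u and one extremity of z₁ form an unlabelled trivial cycle, and the rest of I_t closes into a cycle. Thus C is replaced by t + 1 cycles. Exactly k(C) of them contain A-markers. Any endpoint of a labelled β-gap of C can serve as u.
* **Foreign insertion.** Insert Z in an α-gap of another cycle X. Then I_t merges with X, so Q = {C, X} is replaced by t cycles.

A *3-cut* (g,e,f) consists of a common marker g, an α-gap e and a β-gap f that are the only edges leaving some set S of extremities. We call S and its complement the *sides*. Each side is both an arc of α between g and e and an arc of β between g and f. A cycle crosses any cut an even number of times, so e and f lie in the same cycle.

**Lemma 7.** Make an own or a foreign insertion of a block of C into the α-gap e. Let W be closed afterwards, and let W₀ be its set of old extremities. Then one of the following holds:

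1. W₀ was closed before, and all new cycles lie on the same side of W;
2. W₀ is a side of an old 3-cut (g,e,f), where f is a labelled β-gap of C.

*Proof.* Consider the two markers leaving W. If both are old, the whole inserted block lies on one side. Every new cycle meets the block, so (1) holds.

If one is an old marker g and the other is z_i, then (2) holds with f the gap labelled z_i.

If both were new, one side would consist only of extremities inside the block. This is impossible, since the β-gap at a new extremity leads to an old one. ∎

**Lemma 8.** If the component of C is good, every foreign insertion of a block of C is safe.

*Proof.* Case (2) of Lemma 7 cannot occur, because e and f lie in different cycles. As in Lemma 6(1), the non-remote components and the new cycles therefore merge into one component. It has all markers of the old component of C, with unchanged signs, so it is good. ∎

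**Lemma 9.** If the component K of C is not bad, some own insertion of a block of C is safe. After it, the other cycles of K lie in a good component.

*Proof.* If C is trivial, both new cycles are trivial and there is nothing to prove. So let C be nontrivial and K good.

Call a 3-cut (g,e,f) *essential* if f is a labelled β-gap of C and e and f have no common endpoint.

*Claim: some labelled β-gap of C has an endpoint u whose α-gap e_u lies in no essential cut.*

If there is no essential cut, any such endpoint will do. Otherwise let S be a side of minimum size among all essential cuts, and let (g,e,f) be its cut. Let u be the endpoint of f in S. Then e_u ≠ e, so both endpoints of e_u lie in S.

Suppose that (g′,e_u,f′) is essential. If g′ has an extremity in S, then one of the α-arcs between g′ and e_u is a proper subset of S. This contradicts minimality.

Otherwise let S′ be the side of (g′,e_u,f′) that contains g. Walk through S along α, starting at g. The walk leaves S′ exactly once, at e_u. Now walk through S along β, starting at g. This walk must also leave S′, and it can do so only at f′. So S ∩ S′ is a proper initial segment of both walks, and the edges leaving it are g, e_u and f′. It is therefore a smaller side of an essential cut. This contradiction proves the claim.

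Make the own insertion at u. Let K′ consist of the cycles of K other than C, together with the nontrivial new cycles. We show that no closed set W splits K′.

In case (1) of Lemma 7, this follows from Lemma 3.

In case (2) the cut is not essential, so e_u and f share an endpoint y. Replacing W by its complement if necessary, assume y ∈ W₀. Then y is the only vertex of C in W₀. The set W₀∖{y} is empty or was closed, and it misses C, so it misses K. Every nontrivial new cycle contains at least two old vertices of C, since each of its β-gaps has an old endpoint. Hence W misses K′.

So K′ lies in one component. It remains to show that it has markers of both signs. Let g be a marker of K with no extremity in K′. Then g shares a trivial new cycle with some z_i, so g and z_i have the same sign. The other extremity of z_i lies in K′: if both extremities of z_i lay in trivial cycles, C itself would have been trivial. Thus every sign of K occurs in K′, and its component is good. All remaining cycles are trivial or lie in remote components. ∎

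### 4.3 The scenario

A *border* of a mixed cycle is a point of an α-gap such that the nearest exclusive markers in the two directions along the cycle have different kinds. It is a *left* border if the A-marker is reached by setting out leftwards along α, and a *right* border otherwise.

There is a border just beyond each end of each run of A-markers. If a mixed cycle traverses all its α-gaps in the same direction, each such run gives one left border and one right border.

An inversion connects the left sides of its two cuts to each other, and likewise the right sides. So an inversion at two left borders, or at two right borders, removes two changes of kind.

Apply the first applicable step below, and repeat.

**Step 1: join two cycles of a group.** This step applies if a group contains two cycles that are not both mixed, or two mixed cycles that both have a left border or both have a right border.

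In the first case, cut a mixed cycle at a border and a non-mixed cycle in any α-gap. In the second case, cut at the two matching borders; the joined cycle then has k = k(C) + k(C′) − 1. Keep the joined cycle in the group. In both cases Σx and w are unchanged, and the size of the group drops by one. The step costs 1.

**Step 2: dissolve a pair.** Suppose that some group still has at least two cycles. Since Step 1 does not apply, it consists of exactly two mixed cycles C and C′, one with only left borders and one with only right borders. Both therefore lie in good components. Write k = k(C) and k′ = k(C′), and let t and t′ be their numbers of labelled β-gaps.

Insert a block Z of C as in Lemma 9. The component of C′ is still good. Let X be a new cycle that contains an A-marker. Choose a block Z′ of C′ whose last path I_{t′} contains an A-marker. The cycle X contains an extremity of a marker of Z. Make a foreign insertion of Z′ directly beside that extremity.

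The markers of Z and Z′ are contiguous, so together they form *one* insertion, of cost b. It is safe by Lemmas 8 and 9. It replaces C and C′ by t + t′ cycles, of which k + k′ − 1 contain A-markers. Make each new cycle a group by itself.

Before the step, the pair contributed a + b + a(k + k′ − 2) to the second and third terms of F. Afterwards the new cycles, together with the increase of n, contribute

$$(t+t')-(t+t')+a(k+k'-1).$$

The difference is b.

**Step 3: cut a bad component.** All groups are now singletons, so every bad component K is uncovered. Apply Lemma 6(2) to K as follows.

If x(C) > 0 for some C ∈ K, invert at the left borders of two different A-runs of C. These lie in different gaps. Then x(C) drops by one, and the penalty 1 − μ disappears. The total decrease is 1.

Otherwise take any C ∈ K and cut two of its α-gaps, with one cut at a border if C is mixed. The number of changes of kind is even and rises by at most one, so it does not rise. The penalty 1 disappears.

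In both cases the step costs 1.

**Step 4: insert the block of a single cycle.** There are now no bad components. If a cycle C contains B-markers, apply Lemma 9 at cost b, and make each new cycle a group by itself. The contribution of C was −1 + b + a·k(C). It becomes t − (t + 1) + a·k(C). The difference is b.

**No step increases the penalty.** Each step is safe, so a component that is bad afterwards was bad and remote before. A group that covered it still covers it after a join. A group dissolved in Step 2 or 4 lay in one of its branches, and so did not cover it.

Hence each step lowers F by at least its own cost. Each step also lowers

$$|B|+\sum_{P\in\Pi}(|P|-1)+\#\{\text{bad components}\},$$

so the process ends.

**The final stage.** Now B is empty, there are no bad components, and all groups are singletons. If there are c cycles, of which c_A are labelled, then F = n − c + a·c_A.

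Apply the inversions of Theorem HP. Make each cut directly beside the extremity that is to be joined, so that the trivial cycle split off is unlabelled. At the end there are exactly c_A labelled gaps, and we delete their labels. This stage costs F, which completes the proof of Theorem 4. ∎

**Remark 10.** Suppose that Π contains a group {D}, where D is an unlabelled cycle in a good component. By safety, D never lies in a bad component, so Steps 1–4 never act on it. The gaps between extremities of D therefore stay unlabelled. They are cut by exactly n_D − 1 inversions, each with both cuts in such gaps. This property is preserved by reversing time, so it does not depend on the assumption a = μ.

## 5. One chromosome in linear time

Open the circle α at a marker. The components are then nested along a line. The component tree [3] has a node for each component and a node for each maximal chain of adjacent components. A chain is the parent of its components. It is a child of the component that immediately encloses it, or is the root if there is none.

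A single stack scan builds this tree in linear time [1, 3]. The scan uses only the partition of the sequence of gaps into cycles, and works for any partition of a sequence.

Attach each cycle as a leaf to its component, and call the resulting tree T. Deleting a component node K separates the cycles into the single cycles of K and the branches of K. Let the *span* of a group be the smallest subtree that contains it. Then **Π covers K exactly when K lies in the span of a group.**

Make T binary by expanding each node of large degree into a tree of copies. A component is covered exactly when one of its copies lies in a span.

Give each group a *type* τ ⊆ {A,B} that contains the kinds of its markers, and charge w(τ) = a[A∈τ] + b[B∈τ] in place of w(P). Allowing types larger than necessary does not change the minimum. Apart from terms independent of Π, we must minimize

$$\sum_{P\in\Pi}\bigl(w(\tau_P)-2\bigr)+\text{penalty}. \tag{5}$$

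**Lemma 11.** In any tree with the cycles at its leaves, a typed partition can be changed so that every edge lies in at most two spans of each type. The change preserves the number of groups of each type and the set of inner nodes that lie in spans.

*Proof.* Suppose that three groups of one type cross an edge pp′. Let L₁, L₂, L₃ be their parts on the side of p, and root that side at p. Let z be the lowest common ancestor of L₁ ∪ L₂ ∪ L₃. It is the lowest common ancestor of two of these leaves. After renumbering, it is therefore the lowest common ancestor of L₁ ∪ L₂.

Make L₁ ∪ L₂ a group. Do the same on the other side, with its own numbering. Unite the two leftover parts into a third group. All three groups keep the type.

On the side of p, the old spans consisted of the paths from the leaves to p. The new spans consist of the paths from L₁ ∪ L₂ to z, and the paths from L₃ through z to p. So the same nodes lie in spans, and no edge is used more often than before. The same holds on the other side. The edge pp′ is now used once instead of three times. The total number of edges of the spans has dropped, so repeating the change terminates. ∎

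**Proof of Theorem 1.** We minimize (5) from the leaves upwards. The state on the edge above a node is a vector j ∈ {0,1,2}⁴, where j_τ counts the spans of type τ that use the edge.

* At a cycle, choose an admissible type τ. Either the cycle is a group by itself, with cost w(τ) − 2 and j = 0, or j is the unit vector of τ.
* At an inner node, let the children have states j′ and j″, with 0 for a missing child. For each τ choose integers 0 ≤ q_τ ≤ p_τ ≤ min(j′_τ, j″_τ). Here p_τ groups arrive from both children, and q_τ of those end at this node. Set j_τ = j′_τ + j″_τ − p_τ − q_τ, require j_τ ≤ 2, and pay q_τ(w(τ) − 2).
* At the root, require j = 0.

An inner node lies in a span exactly when j′ + j″ ≠ 0. One more bit of state records whether a copy of the current component has already been met by a span. At the top copy of a bad component K, we pay κ(K) if none has.

Every such sequence of choices describes a typed partition with the computed cost. By Lemma 11, some optimal typed partition is described. There are at most 162 states and O(1) transitions at each node, so the time is O(ℓ).

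For two linear chromosomes, close each into a circle with one new common marker. Every circular inversion can be performed on the arc that avoids this marker. The distance is therefore the smaller of the two values given by the two orientations of the new marker in β. ∎

## 6. Many chromosomes in linear time

Now α and β are sets of linear chromosomes. We first express the distance as a minimum over all ways of matching chromosome ends. We then show that this minimum depends on only boundedly many counts.

### 6.1 Reduction to circular chromosomes

Add empty *padding* chromosomes so that both genomes have N ≥ 3 chromosomes. Call the chromosome ends *ports*. A *capping* is such a padding together with a bijection between the α-ports and the β-ports. At each matched pair of ports put a new common marker, a *cap*, with the same extremity facing inwards in both genomes.

Join the outer extremities of the caps by unlabelled gaps, so that each genome becomes one circular chromosome.

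**Lemma 12.** This can be done so that the added gaps form a single cycle D, which lies in a good component.

*Proof.* Concatenate the chromosomes of α arbitrarily, and let M₁ be the resulting matching on the 2N outer extremities. Let M₂ match the two outer extremities of each β-chromosome. We need a perfect matching that forms a Hamiltonian cycle with each of M₁ and M₂.

Choose its edges one at a time, without closing a cycle with M₁ or with M₂. An unmatched point has at most two forbidden partners, so this is possible while at least four points remain. The last edge then closes both Hamiltonian cycles.

As N ≥ 3, the first edge can be chosen to join the left endpoints of two α-gaps. Then D traverses those two gaps in opposite directions. ∎

Fix such a *closure* for each capping. Call the component of D the *root component*. We continue to write n for the number of original common markers.

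**Lemma 13.** The multichromosomal distance is the minimum, over all cappings and all partitions Π of the cycles other than D, of

$$n+N+\sum_{C\ne D}\bigl(1+\mu x(C)\bigr)+\sum_{P\in\Pi}\bigl(w(P)-2\bigr)+\text{penalty}. \tag{6}$$

*Proof.* The closure has n + 2N common markers, so (6) equals F(Π ∪ {{D}}) − (N − 1).

For the upper bound, take the scenario of Remark 10. At each time, cut the circle at the N gaps between outer extremities and remove the caps. The N − 1 inversions at these gaps only reorder or flip whole chromosomes, and can be dropped. Every other operation becomes an inversion, a translocation or an indel.

For the lower bound, take a multichromosomal scenario. Pad so that there are always N chromosomes, with N large enough for every fission and every new chromosome. Put caps on α and carry them along. This defines a capping.

Simulate the scenario on the closure. A translocation becomes one inversion, possibly after flipping a whole chromosome. At the end, reorder and flip whole chromosomes to reach the closure of β. All the added inversions have both cuts in gaps between outer extremities, and no original operation touches such a gap. So {D} is a group of the partition in Section 3. Summing Lemma 5 over the other groups gives (6), since D is not in a bad component. ∎

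### 6.2 Bad components are local

Before padding and capping, the gaps form cycles and paths. Here we count the stretches at chromosome ends as gaps, and a chromosome without common markers as a single gap. Each path ends in two ports. Call these cycles and paths *pieces*.

Let X be an α-chromosome with a common marker. A piece *belongs to X* if all its α-gaps lie in X and it is one of the following:

* a cycle;
* a path ending at a port of X;
* a path ending at a port of a β-chromosome with exactly the same common markers as X.

At most two paths belong to X. Indeed, if such a β-chromosome exists, its gaps and those of X form a union of pieces with four ports. Otherwise only the two ports of X matter.

A *gadget* is either the set of pieces belonging to one X, or a single piece that belongs to no chromosome. The gadgets partition the pieces and can be found in linear time. Padding chromosomes are paths that lie in no gadget.

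Given a capping, a cycle other than D is *internal* if it is made of pieces of one gadget, and *external* otherwise. The *closing* of a gadget specifies which of its paths are capped into internal cycles, and how. Each gadget has O(1) closings. Its remaining paths are *exported*.

**Lemma 14.** Every cycle outside the root component is either internal to the gadget of a chromosome X, or a trivial cycle made of two chromosomes without common markers.

The non-root components in X, their nesting, their badness and their values κ depend only on the closing of the gadget of X. Given the closing, they can be computed in time linear in the sizes of X and its gadget.

*Proof.* A non-root cycle C lies in a branch W of the root component. This branch is an arc of both circular genomes and avoids D. So it lies in one α-chromosome X and in one β-chromosome Y. In particular, C contains at most two cap extremities.

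If it contains none, it is a piece belonging to X. If it contains one, it is a single path ending at a port of X, and again belongs to X.

If it contains two, then W contains both end gaps of X and both end gaps of Y, and hence all their gaps. So X and Y have the same common markers. If they have none, C is trivial. Otherwise the paths of C belong to X. This proves the first statement.

For the second, view the cycles as the parts of a partition of the α-gaps. Merging parts of one component does not change the components. Merge D with all root cycles that are not internal to the gadget of X. By the first statement, every gap of X now lies either in an internal cycle of that gadget or in the merged part.

The components meeting X can therefore be computed from the gaps of X and the two gaps of D that flank it. This partitioned sequence depends only on the closing. Badness and κ are read from the directions and labels of the internal cycles. ∎

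For each gadget and closing we thus obtain a tree. Its top node stands for the root component, and its leaves are the internal cycles. Attach all top nodes and all external cycles to one new node. A bad component has the same branches in this tree as in the component tree, apart from the omitted cycle D. So it is covered exactly when it lies in a span.

By Lemma 11, we may assume that at most two groups of each type cross any edge of this tree, after making it binary. Call the part inside a gadget of a group that leaves the gadget a *fragment*.

An *option* of a gadget is a closing together with a vector j ∈ {0,1,2}⁴ that counts its fragments by type. Its cost is the sum of three terms:

1. the sum of 1 + μx(C) over the internal cycles;
2. the optimum of the dynamic program of Section 5 with state j above the top node, which accounts for the groups and penalties inside the gadget (infinite if j is infeasible);
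3. a shortening charge for the exported paths.

To define the last term, write the kinds of markers along a path as a word and merge equal neighbours. While the word has at least four letters, delete its last two letters and charge μ. Each such deletion lowers x by exactly one in any cycle that contains the path. The remaining word has at most three letters. Together with the genomes of the two ports, it forms the *shape* of the path.

Each gadget has O(1) options, and all their costs can be computed in O(ℓ) total time. An option releases at most ten *items*: at most two paths, known by their shapes, and at most eight fragments, known by their types.

### 6.3 Assembling the items

Exported paths must end up in external cycles, and fragments must end up in groups that really leave their gadgets. We enforce this with colours. Each gadget chooses one of 11 colours and passes it to its items.

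An *assembly* of a multiset of coloured items does three things. It adds any number of padding chromosomes. It matches α-ports to β-ports so that all paths form cycles. Finally, it partitions these cycles and the fragments into typed groups. We require:

* a fragment lies in a group of its own type, and the type of a group contains the kinds of its cycles;
* every cycle contains a padding chromosome or paths of two colours;
* every group contains a cycle or fragments of two colours.

The cost of an assembly is

$$\#\{\text{padding chromosomes of }\alpha\}+\sum_C\bigl(1+\mu x(C)\bigr)+\sum_P\bigl(w(\tau_P)-2\bigr),$$

where x is computed from the shortened words.

There are only finitely many sorts of coloured items. Let v be the vector of their counts, and let h(v) be the least cost of an assembly of v. The costs are bounded below, because a group made only of padding has nonnegative total cost. They are multiples of a fixed rational number, so the minimum is attained whenever an assembly exists.

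**Lemma 15.** Let N_α be the number of original chromosomes of α. Then

$$d(\alpha,\beta)=n+N_\alpha+\min\Bigl(\sum_{\text{gadgets}}\text{option cost}+h(v)\Bigr), \tag{7}$$

where each gadget chooses an option and a colour, and v counts the released items.

*Proof.* A choice of options and an assembly define a capping and a typed partition. We can ensure N ≥ 3 by adding trivial padding cycles as singleton groups, each of cost 1 + 1 − 2 = 0.

The colour conditions make every assembled cycle external, so Lemma 14 applies with the chosen closings. They also make the group of every fragment leave its gadget. Hence the nodes that the dynamic program counts as covered really are covered. This remains true if two fragments of one gadget enter the same group. So (6) is at most the computed cost.

Conversely, take an optimum of (6) that satisfies Lemma 11. It determines options and an assembly, except for the colours. Each external cycle without padding meets two gadgets. So does each assembled group that has no external cycle. For each such cycle or group, join two of its gadgets by an edge.

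Each item accounts for at most one edge at its gadget, so this graph has maximum degree at most 10. A proper colouring with 11 colours satisfies the colour conditions. ∎

**Lemma 16.** The function h has the following properties.

1. It is finite, and there is a constant L such that adding or removing one item changes it by at most L.
2. After scaling costs to integers, the relation h(v) ≤ z is defined by a fixed formula of Presburger arithmetic, the first-order theory of the integers with addition and order.

*Proof.* (1) The empty multiset has the empty assembly. To add a path, close it into a cycle with one or two padding chromosomes, and make that cycle a new group. To add a fragment, group it with a new trivial padding cycle.

To remove a fragment, replace it by a trivial padding cycle. To remove a path, replace it by an unlabelled path whose ports lie in the same genomes. If both ports lie in one genome, use one padding chromosome. Otherwise use one padding chromosome of each genome, joined end to end.

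Each change preserves the conditions and raises the cost by at most a constant.

(2) Write an assembly as a word over a finite alphabet. List the groups one after another, each with its type. Within a group, list its fragments and its cycles. Write each cycle as a sequence of oriented paths.

A finite automaton can check this word. For the current cycle it stores the genomes of the first and last ports, the first and last kinds seen, the set of colours seen, and whether padding or a change of kind has occurred. For the current group it stores the type, the set of fragment colours, and whether a cycle has occurred.

The cost is a sum of fixed weights on transitions. In particular, μx(C) is obtained by charging μ/2 for each change of kind and refunding μ at the end of a mixed cycle.

The accepting runs, read as words of transitions, form a regular language. By Parikh's theorem [14], their vectors of transition counts form a finite union of sets of the form u₀ + ℕu₁ + ⋯ + ℕu_r. Both v and the cost are linear functions of these counts. This gives the formula. ∎

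**Proof of Theorem 2.** Compute the option costs of all gadgets in O(ℓ) time. Subtract from each gadget's costs their minimum, and keep the sum of these minima.

Changing the option of one gadget removes at most ten items and adds at most ten. By Lemma 16(1), an option of reduced cost greater than 20L is never used in an optimum of (7). Discard all such options.

The remaining reduced costs are bounded multiples of a fixed rational number. So there are only finitely many possible tables of released items and reduced costs, and their number does not depend on the input. Count the number u_i of gadgets that have table i.

Let y_{i,o,c} be the number of gadgets with table i that choose option o and colour c. The reduced optimum in (7) is at most z if and only if there are nonnegative integers y_{i,o,c} with

$$\sum_{o,c}y_{i,o,c}=u_i\ \text{ for all } i,\qquad \sum_{i,o,c}y_{i,o,c}\,\mathrm{cost}(i,o)+h\bigl(v(y)\bigr)\le z .$$

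Here v(y) is a fixed linear function of y. By Lemma 16(2), this condition is one fixed Presburger formula in (u,z).

By Presburger's quantifier elimination theorem [15], it is equivalent to a fixed Boolean combination of linear inequalities and congruences. That combination depends only on a and b, and is evaluated with O(1) arithmetic operations on integers of size O(ℓ).

The reduced optimum has absolute value O(ℓ), so testing all candidate values of z takes O(ℓ) time. Adding back the subtracted minima and n + N_α gives the distance, by (7). ∎
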